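# A double curve criterion for Lipschitz normal embedding of complex surface germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Lipschitz normally embedded (LNE) germs among all reduced complex surface germs, normal or not and of any embedding dimension. Only one curve is tested, the double curve of one generic projection to $\mathbb C^3$, and no inner distance has to be computed. The contact exponents of this curve define a step function $N_X$, and the resolution graph defines a step function $N_\Gamma$. We prove that $N_X\ge N_\Gamma$ lexicographically, with equality if and only if the germ is LNE. For surfaces in $\mathbb C^3$ with arbitrary singular locus, it follows that LNE depends only on the oriented embedded topology.

## 1. Introduction

Let $(X,0)\subset(\mathbb C^n,0)$ be a complex analytic germ. Two points $a,b\in X$ have an outer distance $\|a-b\|$ and an inner distance $d_{\rm inn}(a,b)$, the infimum of the lengths of the paths joining them in $X$. Up to bounded factors, neither depends on the embedding.

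**Definition 1.1.** The germ is *Lipschitz normally embedded* (LNE) if $d_{\rm inn}(a,b)=O(\|a-b\|)$ for $a,b$ near $0$.

The notion is due to Birbrair and Mostowski [BMo]. Birbrair and Mendes [BMe] showed that it can be tested on pairs of real arcs. For normal surfaces, Neumann, Pedersen and Pichon [NPP1] reduced this to their test curve criterion. For every generic projection to $\mathbb C^2$ and every nodal test curve, one examines multiplicities and inner and outer contacts in the preimage of the curve. The curves involved are located by means of polar curves and the Nash modification. This criterion settled the rational case [NPP2] and the superisolated case [MP].

A refinement by Fantini, Pedersen, Pichon and Schober, announced in [FP], uses one projection and finitely many test curves. It still requires normality and the computation of inner contacts. Belotto da Silva, Fantini and Pichon [BFP] proved that if a normal surface germ is known to be LNE, then its resolution graph determines its inner rates. The inner geometry of surfaces with non-isolated singularities was classified by Cherik [C].

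Our main result, Theorem 3.3, applies to every reduced germ of pure dimension two. Project the germ generically to $\mathbb C^3$, and record the outer contacts of the pairs of points which become identified. The theorem says that the germ is LNE exactly when these contacts take the values predicted by its resolution graph. Inner contacts, polar curves and the Nash modification are not needed. In Section 9 we deduce a topological criterion for surfaces in $\mathbb C^3$ whose singularities need not be isolated.

The proof rests on two propositions. Proposition 4.1 treats the generic hyperplane section by an adjunction inequality, in the spirit of Laufer's topological bound for the multiplicity of a hypersurface [L]. Proposition 6.1 decides LNE from finitely many affine curves, obtained by successively rescaling a semistable model. Section 7 then detects the singularities of these curves by counting double points. The function $\rho$ which organizes the count is the inner rate formula of [BFP], used here without assuming LNE.

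Section 10 disproves three natural strengthenings. The graph alone does not suffice in $\mathbb C^4$, the two step functions cannot be replaced by their integrals, and there is no analogous criterion for threefolds.

## 2. Generic projections and the double curve

Throughout, $(X,0)\subset(\mathbb C^n,0)$, $n\ge3$, is reduced of pure dimension two. It has multiplicity $m$, maximal ideal $\mathfrak m$ and normalization $\overline X$. Functions and outer distances are pulled back from $X$ without change of notation. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$.

A curve germ is *ordinary* if its branches are smooth and have distinct tangent lines. For a reduced plane curve germ with $d$ branches, Milnor's formula $\mu=2\delta-d+1$ [M] gives
$$\mu-1\ge d(d-2),\quad\text{with equality if and only if the germ is ordinary.}\tag{2.1}$$

A linear map $\lambda$ to $\mathbb C^2$ is *generic for* a curve germ $(C,p)$ if its kernel contains no limit at $p$ of secant lines. These limits form an algebraic cone of dimension at most two [W]. Such a $\lambda$ is injective on the germ, and the image is ordinary if and only if $(C,p)$ is.

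Choose coordinates $(x,w)\in\mathbb C\times\mathbb C^{n-1}$ with $x$ a generic linear form. Then $H=X\cap\{x=0\}$ is generically reduced of multiplicity $m$. No branch of $\operatorname{Sing}X$ is tangent to $\{x=0\}$, and the Milnor fibres $F_t=\overline X\cap\{x=t\}$ are smooth.

Next choose $\lambda=(y,z):\mathbb C^{n-1}\to\mathbb C^2$ generic for $H$ and for finitely many further curves, specified in Section 7. Given $x$, this holds on a dense Zariski open set. We call $\ell=(x,\lambda)$ a *generic projection*.

The kernel of $\ell$ meets the tangent cone of $X$ only at $0$, and $\ell|_X$ is an embedding near $H\setminus\{0\}$. So $\ell|_X$ is finite and bimeromorphic onto a reduced surface $X'=\{f(x,y,z)=0\}$ of multiplicity $m$. Moreover $f(0,y,z)$ is a reduced equation of $\lambda(H)$.

**Definition 2.1.** Let $\phi:F\to F'$ be the normalization of a reduced plane curve, and let $(a,b)$ be an ordered pair with $\phi(a)=\phi(b)$. If $a\ne b$, its *weight* is the intersection number of the branches given by $a$ and $b$. If $a=b$, its weight is twice the $\delta$-invariant of the branch. A *double pair* is a pair of positive weight.

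The total weight of the double pairs is $2\sum_{q\in F'}\delta_q$.

**Lemma 2.2.** *Let $C_t$ be a deformation of a reduced plane curve germ $C$ inside a Milnor ball, and let $\overline C_t$ be its normalization. For small $t$, the total weight of its double pairs is $\mu(C)-1+\chi(\overline C_t)$.*

*Proof.* Smoothing the singular points $q$ of $C_t$ gives the Milnor fibre of $C$, so $1-\mu(C)=\chi(C_t)-\sum\mu_q$. If there are $d_q$ branches at $q$, then $\chi(\overline C_t)=\chi(C_t)+\sum(d_q-1)$. Subtract and apply Milnor's formula. ∎

The double pairs of the maps $\lambda:F_t\to\mathbb C^2$ sweep out a curve $D\subset\overline X\times\overline X$, the *double curve*. The weight is constant on each punctured branch of $D$, by semicontinuity.

**Definition 2.3.** The *contact* of a branch of $D$ is the number $q\in[1,\infty]$ such that $\|a-b\|\asymp\|a\|^q$ along it. Here $q=\infty$ means that $a$ and $b$ coincide in $X$. For $r\ge0$, let $N_X(r)$ be the total weight of the double pairs of one fibre $F_t$ which lie on branches of contact $>r$.

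## 3. Statement of the theorem

Let $\Sigma\subset X$ be the curve, possibly empty, along which $X$ has at least two local sheets. A *good resolution* $\pi:\widetilde X\to X$ is a resolution of $\overline X$ such that $E=\pi^{-1}(0)=\bigcup E_i$ is a divisor and $E\cup\pi^{-1}(\Sigma)$ has simple normal crossings.

Let $Z=\sum m_iE_i$ be the fundamental cycle, that is, the least cycle with all $m_i>0$ and all $Z\cdot E_i\le0$. Put
$$l_i=-Z\cdot E_i,\qquad d=\sum l_i .$$

**Definition 3.1.** The graph $\Gamma$ has a *finite vertex* for each $E_i$ and an *infinite vertex* for each branch of $\Sigma$. Its edges are as follows.

- Each point of $E_i\cap E_j$ gives an edge of length $1/\operatorname{lcm}(m_i,m_j)$ and weight $\gcd(m_i,m_j)$.
- Each branch of the strict transform of $\Sigma$ meets some $E_i$. It gives an edge of infinite length and weight $m_i$, from $i$ to the infinite vertex of its image.

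Put $\rho(i)=1+\operatorname{dist}(i,\{j:l_j>0\})$. At a finite vertex put $\chi_i=m_i(2-2g(E_i)-\operatorname{valency}(i))$. At an infinite vertex let $\chi_i$ be the sum of the weights of its edges.

**Definition 3.2.** For $r\ge1$, let $V$ run over the connected components of the subgraph spanned by the vertices with $\rho>r$. Let $d_V$ be the number of edges leaving $V$, and let $\beta_V$ be their total weight. Set
$$N_\Gamma(r)=\begin{cases}d(d-2)+Z^2+\sum_i\chi_i,&0\le r<1,\\[3pt] \sum_V\beta_V(d_V-2)+\sum_{\rho(i)>r}\chi_i,&r\ge1.\end{cases}$$

For a normal germ, $\Gamma$ is the usual resolution graph. In general it can be recovered from the oriented link, up to blow-ups (Lemma 9.1).

**Theorem 3.3 (Double curve criterion).** *Let $(X,0)$ be a reduced germ of pure dimension two. Fix a good resolution and one generic projection to $\mathbb C^3$. Then either $N_X=N_\Gamma$, or $N_X(r)>N_\Gamma(r)$ at the least $r$ where they differ. Moreover, the following are equivalent:*

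1. *$(X,0)$ is LNE;*
2. *$N_X=N_\Gamma$;*
3. *$N_X(r)\le N_\Gamma(r)$ for $r=0$ and for $r=\rho(i)$, where $i$ runs over the finite vertices of $\Gamma$.*

**Example 3.4.** Let $X$ be the cone over a smooth connected projective curve of degree $m$ and genus $g$. Then $N_\Gamma=(m-1)(m-2)-2g$ on $[0,1)$, and $N_\Gamma=0$ afterwards. The branches of $D$ lie over the nodes of a generic plane projection of the curve and have contact $1$. So $N_X=N_\Gamma$ is the genus formula, and we recover the fact that $X$ is LNE.

## 4. The generic hyperplane section

Consider the form $\omega=dx\wedge dy/f_z$. On a resolution write $\operatorname{div}\omega=-A-W$, where $W$ is exceptional and $A$ has no exceptional component. The restriction of $A$ to $F_t$ is the polar divisor of $dy/f_z$, which is the conductor. Its coefficient at $a$ is the total weight of the pairs $(a,b)$. Thus $A\ge0$, and
$$A\cdot\operatorname{div}x=N_X(0).\tag{4.1}$$

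**Proposition 4.1.**

1. *$N_X(0)\ge A\cdot Z\ge N_\Gamma(0)$.*
2. *If $H$ is ordinary, or if $A\cdot Z=N_\Gamma(0)$, then*
$$\mathfrak m\mathcal O_{\widetilde X}=\mathcal O(-Z),\quad\text{and }m_i=1\text{ whenever }l_i>0.\tag{$*$}$$
3. *$N_X(0)=N_\Gamma(0)$ if and only if $H$ is ordinary.*

*Proof.* The smooth case is immediate, so let $m\ge2$. Since $\operatorname{div}x\ge Z$ and $\operatorname{div}x$ has no component in common with $A$, (4.1) gives the first inequality. If $K$ is the canonical class, adjunction gives $\sum\chi_i=-(K+E)\cdot Z=d-K\cdot Z$. Hence
$$N_\Gamma(0)=d(d-1)+Z^2-K\cdot Z.\tag{4.2}$$

Fundamental cycles pull back under blow-ups. So $Z^2$, $K\cdot Z$ and $A\cdot Z$ can be computed on the minimal resolution $\widehat X$ of the normalized blow-up $B$ of $0\in X'$. There $\mathfrak m\mathcal O_{\widehat X}=\mathcal O(-M)$, with $M\ge Z$ and $-M^2=m$.

Both $M\cdot(M-Z)$ and $Z\cdot(M-Z)$ are $\le0$, so $m\ge-Z^2$. By negative definiteness, equality forces $M=Z$. Passing to a common resolution, we see that $M=Z$ implies $\mathfrak m\mathcal O_{\widetilde X}=\mathcal O(-Z)$. Also $-Z^2=\sum m_il_i\ge d$. Therefore
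$$m\ge-Z^2\ge d,\quad\text{and $(*)$ holds if both are equalities.}\tag{4.3}$$

In a chart of the blow-up of $X'$ with exceptional divisor $u=0$, we have $\omega=u^{2-m}\omega'$, where $\omega'$ generates the dualizing sheaf. Such a generator has no zeros on the normalization. So the divisor $R=A+W-(m-2)M$ has effective image in $B$. On the curves contracted by $\widehat X\to B$, the divisor $-R$ has the same degrees as $K$, and these are $\ge0$ by minimality. The negativity lemma [KM, Lemma 3.39] says that these two properties imply $R\ge0$.

Thus $W\ge(m-2)Z$, and
$$A\cdot Z=-K\cdot Z-W\cdot Z\ge-K\cdot Z+(m-2)(-Z^2).$$
With (4.2) and (4.3) this gives
$$A\cdot Z-N_\Gamma(0)\ge(m-1)(-Z^2)-d(d-1)\ge0 .$$
If the left side vanishes, then $m=-Z^2=d$ and $(*)$ holds.

Suppose that $H$ is ordinary. We follow the argument of [BFP, Section 2]. An exceptional curve on which $M$ has negative degree meets the strict transform of a smooth branch of $H$. It therefore has coefficient $1$ in $M$, and hence in $Z$. So $M\cdot(M-Z)=0$ and $(M-Z)^2=-Z\cdot(M-Z)\ge0$, which gives $M=Z$. The same observation about coefficients, made on $\widetilde X$, completes $(*)$.

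Finally, either condition in (3) implies $(*)$. Under $(*)$, the strict transform $H^*$ of $H$ consists of $l_i$ transverse discs at general points of each $E_i$. A'Campo's formula [A] gives $\chi(F_t)=\sum\chi_i-\sum m_il_i=\sum\chi_i+Z^2$. By Lemma 2.2,
$$N_X(0)-N_\Gamma(0)=\mu(\lambda(H))-1-d(d-2),$$
and (3) follows from (2.1). ∎

## 5. The levels of a semistable model

In this section $H$ is ordinary. Thus $(*)$ holds and $\operatorname{div}x=Z+H^*$.

### 5.1. The model

Put $e=2\operatorname{lcm}_i(m_i)$. Normalize the surface $\{s^e=x\}\subset\mathbb C\times(\widetilde X\setminus H^*)$, and let $Y$ be the minimal resolution of the result.

Where $x=u^\alpha$, the normalization consists of $\alpha$ smooth sheets on which $s$ is a coordinate. Where $x=u^\alpha v^\beta$, it consists of $\gcd(\alpha,\beta)$ copies of $\{u'v'=s^{e/\operatorname{lcm}(\alpha,\beta)}\}$. Hence $Y_0=\{s=0\}$ is reduced with normal crossings: locally $s=u$ or $s=uv$.

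A finite edge of $\Gamma$ of weight $\beta$ and length $L$ lifts to $\beta$ chains of $eL$ edges in the dual graph of $Y_0$. An infinite edge of weight $\beta$ lifts to $\beta$ disjoint *sections*, that is, curves on which $s$ is a coordinate. Call two sections *glued* if $w$ is the same function of $s$ on both. For $s\ne0$ the fibre $Y_s$ is $F_{s^e}$. Two distinct points of $Y_s$ have the same image in $X$ exactly when they lie on glued sections.

The *height* of a component of $Y_0$ is its distance, in the dual graph, from the components lying over the $E_i$ with $l_i>0$. Components lying over $E_i$ have height $e(\rho(i)-1)$. All the numbers $eL$ are even, so adjacent components have heights differing by exactly one. Components of positive height are compact.

Fix an integer $\kappa$ greater than all heights. Blow up repeatedly the point where each section meets $Y_0$, until the section meets a component of height $\kappa$. We keep the name $Y$; the fibre $Y_0$ is still reduced.

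Let $G$ be the dual graph of $Y_0$, enlarged by one vertex of infinite height for each class of glued sections and one edge for each section. The group $\mu_e$ of $e$-th roots of unity acts on $Y$, and $G/\mu_e$ is a subdivision of $\Gamma$.

**Definition 5.1.** For $0\le k\le\kappa$, a *cluster of level $k$* is a connected component $U$ of the subgraph of $G$ spanned by the vertices of height $>k$. Each edge leaving $U$ determines a point on a component of height $k$, called an *end* of $U$. Let $d_U$ be the number of ends. Let $Y_U\subset Y_0$ be the union of the ends and of the components belonging to $U$.

The only *piece of level $0$* is $Y_0$, and its *punctures* are the points of $H^*\cap E$. For $1\le k\le\kappa$, a *piece of level $k$* is $Y_U$ with its ends removed, where $U$ is a cluster of level $k-1$. These ends are its punctures.

Clusters of level $\kappa$ are the classes of glued sections, and for them $Y_U$ is finite.

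### 5.2. Charts

**Definition 5.2.** A *chart* of a piece $P$ of level $k$ is a map
$$\psi=\frac{w-c(s)}{s^{e+k}},\qquad c\in s^e\,\mathbb C[s]^{n-1},$$
which is holomorphic near $P$ and has the following form at the punctures. At each puncture there are local coordinates with
$$s=uv,\qquad P=\{u=0,\ v\neq0\},\qquad \psi=g(u,v)/v,$$
where $g$ is holomorphic and $g(0,0)\ne0$. The lines $\mathbb Cg(0,0)$ at different punctures must be distinct. For $k=0$ the coordinates are taken on $\widetilde X$, with $x=uv$ in place of $s=uv$.

By $(*)$, and since $H$ is ordinary, $w/x$ is a chart of level $0$.

Let $\xi$ be a linear form with $\xi(g(0,0))\ne0$. Replacing $(u,v)$ by $(u\,\xi(g),\,v/\xi(g))$, we can arrange that
$$\xi\circ\psi=1/v.\tag{5.1}$$
In particular $\xi\circ\psi$ is injective near the puncture, both on $P$ and on each fibre $Y_s$, $s\neq 0$.

It follows that $\psi|_P$ is proper, and injective over the complement of a large ball. Every component of height $k$ in $P$ has a puncture. So the disjoint union of these components is the normalization of the affine curve $C_P=\psi(P)$.

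The map $\psi$ is constant on compact curves and agrees on glued sections. Hence it is constant on each $Y_U\subset P$ with $U$ of level $k$. The fibre of $\psi|_P$ over $p\in C_P$ is thus a disjoint union of such sets $Y_U$ and of finitely many other points, which we call *free*. These sets and points are the *parts* of the fibre. The branches of $(C_P,p)$ correspond to the ends and the free points in the fibre.

**Definition 5.3.** The point $p$ is *good* if $(C_P,p)$ is ordinary and the fibre over $p$ has only one part. Level $k$ is *good* if all points of all the curves $C_P$ of level $k$ are good.

**Lemma 5.4.** *Let $k<\kappa$, and let $p$ be a good point with fibre $Y_U$. Then $\psi'=(\psi-p)/s$ is a chart of the piece of level $k+1$ defined by $U$.*

*Proof.* The map $\psi-p$ vanishes on $Y_U$. Away from the ends, $s$ is a reduced equation of $Y_U$, so $\psi'$ is holomorphic there.

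At an end write $s=uv$ with $Y_U=\{u=0\}$. Then $\psi-p=u\,g(u,v)$ and $\psi'=g/v$. The map $u\mapsto p+u\,g(u,0)$ is the normalization of a branch of $(C_P,p)$. This germ is ordinary, so the vectors $g(0,0)$ are nonzero and pairwise independent. ∎

We use these charts from now on. They are defined up to and including the first level which is not good.

## 6. The level criterion for LNE

**Proposition 6.1.** *The germ $(X,0)$ is LNE if and only if $H$ is ordinary and the levels $0,\dots,\kappa$ are good.*

**Lemma 6.2.** *Let $(C,0)$ be a curve germ. Suppose that any $p_1,p_2\in C$ near $0$ lie in a connected subset of $C$ of diameter $O(\|p_1-p_2\|)$. Then $(C,0)$ is ordinary.*

*Proof.* A general linear form $\xi$ makes $C\setminus\{0\}$ a covering of a punctured disc, and $|\xi|\asymp\|\cdot\|$ on $C$. If $C$ is not ordinary, the degree of this covering exceeds the number of tangent lines. Its fibres then contain points $p_1\ne p_2$ with $\|p_1-p_2\|=o(|\xi(p_1)|)$. A connected set as in the statement lies over a disc not containing $0$, hence in a single sheet. This is a contradiction. ∎

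*Proof of the "only if" direction of Proposition 6.1.* Fernandes and Sampaio [FS] proved that every component of the tangent cone of an LNE germ has multiplicity one. So $H$ has $m$ distinct tangent lines. As it has multiplicity $m$, it is ordinary.

Suppose that the levels $<k$ are good. Let $P$ be a piece of level $k$ with chart $\psi$, and let $p\in C_P$. We show that $p$ is good by passing short paths to the limit, as is done for tangent cones in [FS].

Regard $\psi$ as a function on $X^*=\{(s,w):s\ne0,\ (s^e,w)\in X\}$. Choose small relatively compact neighbourhoods $\Omega_j\subset Y$ of the parts over $p$, with disjoint closures. For small $\varepsilon$, put
$$Q=X^*\cap\{|s|<\varepsilon,\ \|\psi-p\|<\varepsilon\}.$$
The preimage of $Q$ in $Y$ misses every $\partial\Omega_j$. The map $Y\setminus Y_0\to X^*$ is finite and identifies only glued sections. If one section meets a part, so do all sections glued to it. Hence the images of the $\Omega_j$ cut out disjoint open and closed subsets $Q_j$ of $Q$.

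Take $a,b\in Y_s\cap\bigcup\Omega_j$, with $s\neq0$ small and with $\psi(a),\psi(b)$ close to $p$. Put $\eta=\|\psi(a)-\psi(b)\|$. By LNE, their images are joined in $X$ by a path of length $O(\eta|s|^{e+k})$. Along it $x/x(a)-1=O(\eta)$, so it lifts to a path from $a$ to $b$ in $X^*$. Since $s^e$ divides $c$, the derivative $dc/dx$ is bounded. The formula for $\psi$ now gives $\psi-\psi(a)=O(\eta)$ along the path, uniformly in $s$. In particular the path stays in one $Q_j$.

If there were two parts, we could let $a$ and $b$ tend to points in different parts and obtain a contradiction. So there is only one.

Now let $a,b$ tend to preimages of given points $p_1,p_2\in C_P$ near $p$. A Hausdorff limit of the $\psi$-images of the paths is a connected subset of $C_P$ containing $p_1$ and $p_2$. Its diameter is $O(\|p_1-p_2\|)$. By Lemma 6.2, $p$ is good. ∎

For the converse we work with sequences. We omit their indices and pass to subsequences freely.

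**Lemma 6.3.** *Assume that all levels are good. Let $a,b\in Y_s$, with $s\to0$, converge to points of a piece $P$ having the same image $p\in C_P$. Then, along a subsequence, their images in $X$ are joined inside the image of $Y_s$ by paths of length $O(\|a-b\|)$.*

*Proof.* On $Y_s$ every chart differs from $w$ by a similarity. So we may measure lengths and distances in any chart. We use descending induction on the level $k$ of $P$.

**Case 1.** The fibre over $p$ is finite. This is always so when $k=\kappa$.

Suppose that $a$ and $b$ have the same limit. The corresponding branch of $C_P$ is smooth, so $s$ and a linear form in $\psi$ are local coordinates there. We join $a$ to $b$ by a segment in these coordinates.

Otherwise the limits are two ends of one cluster of level $\kappa$. At each choose coordinates $(s,u)$ in which the section is $u=0$. Then $\psi=\gamma(s)+ug_1$ at one end and $\psi=\gamma(s)+ug_2$ at the other, with $g_1(0)$ and $g_2(0)$ independent. So $\|\psi(a)-\psi(b)\|\asymp|u(a)|+|u(b)|$, and we join $a$ to $b$ through the glued sections.

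**Case 2.** The fibre is $Y_U$ and $k<\kappa$. Let $P'$ be the piece defined by $U$, with chart $\psi'$. If both limits lie in $P'$ and have the same image under $\psi'$, apply the induction hypothesis.

Suppose that both limits are the same puncture. By (5.1) we may assume $\xi\circ\psi'=u/s$. Along the fibre,
$$\frac{d\psi'}{du}=\frac{g+ug_u-vg_v}{s}=O(1/|s|).\tag{6.1}$$
Locally the fibre is a round annulus in the coordinate $u$. In it, $a$ and $b$ are joined by a path of length $O(|u(a)-u(b)|)$. Measured by $\psi'$, this path has length $O(\|\psi'(a)-\psi'(b)\|)$.

In all the remaining cases,
$$\|\psi'(a)-\psi'(b)\|\asymp1+\|\psi'(a)\|+\|\psi'(b)\|,$$
because different punctures have independent directions. If $a$ tends to a puncture, move it radially in its fibre until $|v|$ reaches a small fixed value. As $d\psi'/dv=O(|v|^{-2})$, this path has length $O(\|\psi'(a)\|)$. Do the same for $b$. We may then assume that both limits lie in $P'$, and it suffices to find paths of bounded length.

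Remove small discs around the punctures of $P'$. What remains is compact, and is connected once glued sections are identified. Cover it by finitely many bidiscs on which $s=u$ or $s=uv$ and $\psi'$ is Lipschitz. Each meets $Y_s$ in a disc or an annulus of bounded inner diameter. Bidiscs which overlap on $Y_0$ also overlap on $Y_s$ for small $s$, and glued sections have the same image in $X$. This gives the required paths. ∎

*Proof of the "if" direction of Proposition 6.1.* Suppose that $a,b\to0$ in $X$ and $d_{\rm inn}(a,b)/\|a-b\|\to\infty$. Lift both sequences to convergent sequences in $\widetilde X$.

By $(*)$, locally $\pi=u^\alpha v^\beta h$ with $\alpha\ge1$ and $h$ nowhere zero. Shrinking $u$ to $0$ shows that $d_{\rm inn}(a,0)=O(\|a\|)$, and likewise for $b$. Hence $\|a-b\|=o(\|a\|)$, and $a,b$ have the same limit direction in $\mathbb P^{n-1}$.

Suppose that this direction lies in $\{x=0\}$. Since $H$ is ordinary, both lifts tend to the same point of $H^*\cap E$. There we have coordinates in which $u$ is a linear form on $\mathbb C^n$, $x=uv$ and $\pi=u\,h(u,v)$. The segment from $a$ to $b$ has length $O(|\Delta u|+|u(a)\Delta v|)$ in $X$. Since $u(a)\Delta v=\Delta x-v(b)\Delta u$, this is $O(\|a-b\|)$, a contradiction.

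Otherwise $|x(a)|\asymp\|a\|$. Lift $a,b$ to convergent sequences in $Y$ with $s(a)/s(b)\to1$. Near the limit of $b$ write $s=u$ or $s=uv$. Move $b$ by multiplying $u$ by $(s(a)/s(b))^\theta$, for $0\le\theta\le1$. The endpoint $b'$ lies in the fibre of $a$. Since $w/x$ is holomorphic on $Y$, the path has length $O(|x(a)-x(b)|)$ in $X$. Lemma 6.3, applied to $a$ and $b'$ at level $0$, now gives $d_{\rm inn}(a,b)=O(\|a-b\|)$. This is again a contradiction. ∎

## 7. Counting double pairs

Assume that $H$ is ordinary. The finitely many curves $C_P$ do not depend on $\lambda$. Their tangent lines, together with the limits of secants at their singular points, lie in an algebraic subset of $\mathbb P^{n-2}$ of dimension at most one. The remaining genericity condition on $\lambda$ is that its kernel avoids this set. Then $\lambda$ is generic for every germ $(C_P,p)$.

Put $r_k=1+k/e$ for $k\ge0$, and $r_{-1}=0$. For a cluster $U$, let $\chi_U$ be the Euler characteristic of $Y_U$ with the nodes of $Y_0$ removed. Put
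$$S_k=\sum_{U\text{ of level }k}\bigl(d_U(d_U-2)+\chi_U\bigr).$$
We follow each double pair of $Y_s$ as $s\to0$ through positive reals. It is given by Puiseux series, so it has a limit, which may a priori involve punctures of $Y_0$.

**Lemma 7.1.** *Suppose that the levels $<k$ are good.*

1. *Every double pair of contact $>r_{k-1}$ converges to a point of $P\times P$, for some piece $P$ of level $k$. In particular its contact is at least $r_k$.*
2. *$N_X(r_k)\ge S_k$, with equality if and only if level $k$ is good.*

*Proof.* For a pair converging in $P\times P$ we have
$$\|a\|\asymp|s|^e,\qquad\|a-b\|=|s|^{e+k}\|\psi(a)-\psi(b)\|.$$
So its contact is at least $r_k$, and it exceeds $r_k$ exactly when the two limits have the same image in $C_P$.

(1) We use induction on $k$. For $k\ge1$, the preceding remark shows that the two limits lie over one good point of level $k-1$. Its fibre is not a free point, since near such a point $\lambda$ embeds the curves $Y_s$. Hence both limits lie in the union of one piece $P$ of level $k$ and its punctures. This also holds for $k=0$.

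Suppose that $a$ tends to a puncture. The lines $\mathbb Cg(0,0)$ at the punctures of $P$ are the tangents of an ordinary germ for which $\lambda$ is generic. So their images under $\lambda$ are distinct lines. Since $\lambda\psi(a)=\lambda\psi(b)$, the point $b$ tends to the same puncture. By (5.1), with $\xi$ factoring through $\lambda$, the map $\lambda\psi$ embeds the fibres near this puncture. This is a contradiction.

(2) Fix $p\in C_P$, with fibre $\Phi\subset P$. Let $n_p$ be the total weight of the double pairs converging in $\Phi\times\Phi$. By (1), $N_X(r_k)=\sum_{P,p}n_p$.

The map $(s,\lambda\psi)$ sends a suitable neighbourhood $\Omega$ of $\Phi$ properly onto a surface germ in $\mathbb C^3$. It is an isomorphism over the general points of the plane curve germ $C'=\lambda(C_P,p)$, and $Y_0$ is reduced. So the image surface is a deformation of the reduced curve $C'$. Its nearby fibres are normalized by $Y_s\cap\Omega$.

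The curve $Y_0\cap\Omega$ consists of $\Phi$ and a disc at each end and each free point. The curve $Y_s\cap\Omega$ is obtained from it by smoothing the nodes. Number the parts of $\Phi$ by $j$. Write $(d_j,\chi_j)=(d_U,\chi_U)$ for a part $Y_U$, and $(d_j,\chi_j)=(1,1)$ for a free point. Then $\chi(Y_s\cap\Omega)=\sum\chi_j$, and $C'$ has $d'=\sum d_j$ branches. Lemma 2.2 and (2.1) give
$$n_p=\mu(C')-1+\sum_j\chi_j\ \ge\ d'(d'-2)+\sum_j\chi_j\ \ge\ \sum_j\bigl(d_j(d_j-2)+\chi_j\bigr).$$
The first inequality is an equality exactly when $(C_P,p)$ is ordinary. The second is an equality exactly when there is one part. Free points contribute $0$ to the last sum. Summing over $P$ and $p$ proves (2). ∎

**Lemma 7.2.** *We have $S_k\ge N_\Gamma(r_k)$, with equality if the levels $\le k$ are good.*

*Proof.* The components of $Y_0$ over $E_i$ cover it with degree $m_i$, without ramification outside the double points. With the nodes of $Y_0$ removed, they have total Euler characteristic $\chi_i$ if $l_i=0$. Intermediate components of chains contribute $0$. Each section contributes $1$, through its component of height $\kappa$ if $k<\kappa$, and through its end if $k=\kappa$. Hence
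$$\sum_U\chi_U=\sum_{\rho(i)>r_k}\chi_i.$$

A cluster contained in the interior of a chain has $d_U=2$. Every other cluster lies over a component $V$ as in Definition 3.2, and $\mu_e$ permutes the clusters over $V$ transitively. The height is concave along each chain. So over an edge of weight $\beta$ leaving $V$ there are exactly $\beta$ ends, and they form one orbit. Therefore $\sum_{U\text{ over }V}d_U=\beta_V$ and $d_U\ge d_V$. It follows that
$$\sum_{U\text{ over }V}d_U(d_U-2)\ge\beta_V(d_V-2).$$
Equality holds if no cluster has two ends in the same orbit.

Suppose that the levels $\le k$ are good. Each end determines a smooth branch of some $C_P$. The tangent line of this branch is the limit of the tangent lines of the curves $w(Y_s)$ at points approaching the end. This follows from (6.1) if $k<\kappa$, and it is clear if $k=\kappa$. The group $\mu_e$ preserves $w$ and permutes the fibres, so ends in one orbit give the same line. But different ends of one cluster give different lines, because its image point is good. ∎

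## 8. Proof of Theorem 3.3

Both functions are constant on $[0,1)$. If $H$ is not ordinary, then $N_X(0)>N_\Gamma(0)$ by Proposition 4.1, and $X$ is not LNE by Proposition 6.1.

Let $H$ be ordinary, so that the functions agree on $[0,1)$. Every finite $\rho(i)$ is one of the $r_k$. So $N_\Gamma$ is constant on each interval $[r_{k-1},r_k)$ and on $[r_\kappa,\infty)$. If the levels $<k$ are good, Lemmas 7.1 and 7.2 give $N_X=N_\Gamma$ on $[0,r_k)$.

If $k$ is the first level which is not good, they also give
$$N_X(r_k)>S_k\ge N_\Gamma(r_k).$$
In this case $X$ is not LNE, by Proposition 6.1.

If all levels are good, then $X$ is LNE and the functions agree on $[0,r_\kappa]$. Moreover $N_X(r_\kappa)=S_\kappa=\sum_Ud_U(d_U-1)$. This is the number of ordered pairs of distinct glued sections. Each such pair is a double pair of infinite contact, so no finite contact exceeds $r_\kappa$. Hence $N_X=N_\Gamma$ everywhere.

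This proves the first assertion and the equivalence of (1) and (2). Clearly (2) implies (3). Finally, $N_X$ is nonincreasing, and $N_\Gamma$ is right continuous and jumps only at the values $\rho(i)$. So (3) gives $N_X\le N_\Gamma$ everywhere, and the first assertion gives (2). ∎

## 9. Surfaces in $\mathbb C^3$ with arbitrary singular locus

Neumann [N, Theorem 2] proved that the oriented link of a normal surface singularity determines its minimal good resolution graph. We need the following routine extension.

**Lemma 9.1.** *Two reduced surface germs with homeomorphic oriented links have good resolutions with the same graph $\Gamma$, including genera and self-intersections.*

*Proof.* The link of $\Sigma$ is the set where the link of $X$ is not a manifold. The points of $\overline X$ above it correspond to the local components of its complement. So the homeomorphism lifts to the links of the normalizations. The lift respects the knots over $\Sigma$ and their grouping by branches of $\Sigma$.

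Take minimal embedded resolutions. In their plumbing graphs, replace each branch over $\Sigma$ by a vertex of very negative self-intersection. Give these vertices distinct large genera, matched by the homeomorphism.

On the link, this operation replaces a solid torus around each knot by the product of $S^1$ and a surface with one boundary circle. The factor $S^1$ is glued to the meridian, and the boundary circle to a longitude, whose choice determines the self-intersection. Choose corresponding longitudes on the two sides, sufficiently negative for both. We obtain homeomorphic oriented links of normal singularities, so the enlarged graphs agree by Neumann's theorem.

The new vertices are recognized by their genera. Finally, blow up once in each component where nothing has yet been blown up. ∎

**Corollary 9.2.** *A reduced surface germ $(X,0)\subset(\mathbb C^3,0)$ is LNE if and only if the following hold:*

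- *(a) along each punctured branch of $\operatorname{Sing}X$, the local sheets of $X$ are smooth, pairwise transverse, and not permuted by the monodromy;*
- *(b) $N_\Gamma$ is constant.*

*Consequently LNE is invariant under homeomorphisms of the pair $(S^5,X\cap S^5)$ which preserve both orientations.*

*Proof.* All contacts are infinite, so $N_X$ is constant. For large $r$, $N_\Gamma(r)$ equals $N_\Gamma(\infty):=\sum\beta_V(d_V-1)$, the sum being over the infinite vertices $V$.

Suppose that $X$ has $j$ sheets along the branch $V$. Then $j\ge d_V$, with equality exactly when the sheets are not permuted. The coefficients of $A$ over this branch are all at least $j-1$. They all equal $j-1$ exactly when the transversal curve is ordinary. A branch of $\operatorname{Sing}X$ outside $\Sigma$ contributes a further positive term to $A$. Hence $A\cdot Z\ge N_\Gamma(\infty)$, with equality if and only if (a) holds.

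If $X$ is LNE, Theorem 3.3 gives (b). Proposition 4.1 then gives $A\cdot Z=N_\Gamma(0)=N_\Gamma(\infty)$, so (a) holds.

Conversely, (a) and (b) give $A\cdot Z=N_\Gamma(0)$, hence $(*)$. Then $\operatorname{div}x=Z+H^*$. Also $H^*$ misses $A$, because no branch of $\operatorname{Sing}X$ is tangent to $\{x=0\}$. By (4.1), $N_X(0)=A\cdot Z$. So $N_X=N_\Gamma$, and $X$ is LNE.

For the last assertion, Lemma 9.1 and its proof handle (b) and the permutation of the sheets. Near any point of the link, the pair is homeomorphic to $(\mathbb C^2,C)\times\mathbb R$ for a plane curve germ $C$. A homeomorphism preserves the number of branches of $C$. It also preserves $\mu(C)$, which is the first Betti number of the infinite cyclic cover of the local complement defined by linking number. By (2.1), it preserves the property that $C$ is ordinary. ∎

## 10. Limits of the criterion

**Example 10.1 (The double curve is needed).** Let $X_1\subset\mathbb C^4$ be the cone over a smooth complete intersection curve of type $(2,9)$. Let $X_2\subset\mathbb C^4$ be defined by two general forms of degree $6$ for the weights $(1,1,1,2)$. Both germs are normal. By adjunction, each is resolved by a single curve of genus $64$ and self-intersection $-18$. So $N_\Gamma=144$ on $[0,1)$, and $N_\Gamma=0$ afterwards.

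The germ $X_1$ is LNE by Example 3.4. On $X_2$ we have $z_4(a)=O(\|a\|^2)$. For a double pair, $a-b$ lies on the general line $\ker\ell$, so $\|a-b\|\asymp|z_4(a)-z_4(b)|$. All contacts are therefore at least $2$. Hence $N_{X_2}(1)=N_{X_2}(0)\ge144$, and $X_2$ is not LNE.

**Example 10.2 (The integrals do not suffice).** The integral of $N_X$ is the weighted sum of the contacts. One might hope that comparing it with the integral of $N_\Gamma$ decides LNE. Consider the isolated singularity
$$z_2(z_1^4+z_2^4+z_3^2)+z_1^6=0 .$$
It is Newton nondegenerate. Its toric resolution [O] has three exceptional curves $E_1,E_2,E_3$, with weight vectors $(1,1,2)$, $(1,2,2)$ and $(1,4,1)$. Their genera are $1,0,0$ and their self-intersections are $-4,-3,-2$. Also $E_1\cdot E_2=2$, $E_2\cdot E_3=1$ and $E_1\cdot E_3=0$.

Thus $Z=E$, $(l_i)=(2,0,1)$, $(\rho(i))=(1,2,1)$ and $(\chi_i)=(-2,-1,1)$. The function $N_\Gamma$ equals $-2$ on $[0,1)$, $2$ on $[1,2)$, and $0$ afterwards. Since $N_X=0$, the germ is not LNE, although the two integrals agree. The example also shows that the lexicographic inequality in Theorem 3.3 is not a pointwise inequality.

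**Example 10.3 (Dimension two is needed).** Consider
$$X_t=\{z_1^3+z_2^3+t\,z_1^2z_3^2+z_3^6+z_4^6=0\}\subset\mathbb C^4 .$$
For small $t$ these are isolated weighted homogeneous singularities with the same weights, so their links are isotopic. A generic linear map to $\mathbb C^4$ creates no double points on them. We show that $X_t$ is LNE only for $t=0$.

Let $t\ne0$ and $\zeta^6=-1$. Substitute $z=(0,0,\varepsilon,\zeta\varepsilon)+\varepsilon^2u$ and divide the equation by $\varepsilon^6$. As $\varepsilon\to0$ it tends to $u_1^3+u_2^3+tu_1^2$, which defines a plane curve $C$ with a cusp. Each rescaled hypersurface contains $C\times\{0\}$. If $X_t$ were LNE, Hausdorff limits of short paths, projected to the $(u_1,u_2)$-plane, would contradict Lemma 6.2.

Now write $X_0=\{h_1(p)=h_2(q)\}$, where $h_1=z_1^3+z_2^3$ and $h_2=-z_3^6-z_4^6$. A smooth connected affine curve transverse to the line at infinity is LNE [CGM], and so is a finite union of lines through $0$. By homogeneity, all level curves of $h_1$ and $h_2$ are LNE with one constant.

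Take $(p,q),(p',q')\in X_0$ at distance $\eta$. Then $\Delta=h_1(p')-h_1(p)$ is $O(\eta(\|p\|+\eta)^2)$. Suppose, say, that $|z_1|\ge|z_2|$ at $p$. Lift the segment from $h_1(p)$ to $h_1(p')$ by keeping $z_2$ fixed and following $(z_1^3+\theta\Delta)^{1/3}$, for $0\le\theta\le1$.

This lift has length $O(|\Delta|/\|p\|^2)$ if $\|p\|/\eta$ is large, and $O(|\Delta|^{1/3})$ in any case. So its length is $O(\eta)$. The same segment lifts through $h_2$ from $q$ in the same way. Together the two lifts form a path in $X_0$ of length $O(\eta)$. It ends in the product of the level curves through $p'$ and $q'$, where we complete it to $(p',q')$ by another path of length $O(\eta)$. Hence $X_0$ is LNE.
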